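\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\ab}{\mathrm{ab}}

\begin{document}
\title{On complements to the inner automorphisms of a graph product of abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly which graph products $W$ of finitely-generated abelian groups satisfy $\Aut W \cong \Inn W \rtimes \Out W$, in the sense that the natural extension splits. The criterion is the existence of a symmetric system of weights on the defining graph. There is no hypothesis on the graph or on the vertex groups, so all right-angled Artin and Coxeter groups are included. We answer the same question for the subgroup $\Aut^\ast W$ of Gutierrez, Piggott and Ruane. As applications, we characterize the groups $W$ for which every extension with kernel $W$ splits, and we show that the splitting problem is decidable but NP-hard.
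\end{abstract}

\section{Introduction}

Green's graph products \cite{Green} provide a common setting for right-angled Artin groups, right-angled Coxeter groups and free products of cyclic groups. Let $\Gamma$ be a finite simplicial graph with vertex set $V$, and let $\m$ assign to each vertex a prime power or $\infty$. The group $W=W(\Gamma,\m)$ is generated by $V$, subject to the relations that $v$ has order $\m(v)$ and that adjacent vertices commute. Every graph product of finitely-generated abelian groups has this form. We call a vertex \emph{finite} or \emph{infinite} according to its order, and we write $L_v$ and $S_v$ for the link and star of $v$. A vertex is \emph{central} if $S_v=V$. Two vertices are \emph{distant} if they are neither equal nor adjacent. A \emph{symmetry} is an automorphism of $\Gamma$ which preserves $\m$.

Gutierrez, Piggott and Ruane \cite{GPR} studied the group $\Aut^\ast W$ of automorphisms which permute, up to conjugacy, the subgroups generated by the maximal complete subgraphs. They proved that
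\begin{equation}\label{GPReq}
\Aut^\ast W=(\Inn W\rtimes \Out^0W)\rtimes \Aut^1W.
\end{equation}
Here the bracketed group is generated by the partial conjugations, and $\Aut^1W$ consists of the automorphisms which permute the subgroups just mentioned. Under a hypothesis which excludes most symmetries and transvections, they showed that the bracket may be moved, so that $\Inn W$ has a complement in $\Aut^\ast W$. This leaves open when such a complement exists. It also leaves aside the full group $\Aut W$, which can be much larger when there are infinite vertices. We settle the question for both groups.

Say that $v$ \emph{dominates} $u$, and write $u\le v$, if either $u$ is infinite and $L_u\subseteq S_v$, or $\m(u),\m(v)$ are powers of the same prime and $S_u\subseteq S_v$. This is a preorder. Attach two symbols $u^+,u^-$ to each vertex $u$.

\begin{defn}\label{PieceDefn}
The \emph{pieces at} a vertex $v$ are of two kinds. A \emph{whole piece} is a connected component of $\Gamma\setminus S_v$ which contains no vertex $u\le v$. A \emph{half piece} is a symbol $u^+$ or $u^-$, where $u\ne v$ is infinite and $u\le v$.
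\end{defn}

We write $|K|$ for the set of vertices underlying a piece $K$. To compare pieces, we identify a whole piece $K$ with the set of all $x^\pm$ such that $x\in|K|$, and a half piece with a singleton. The bracket $[P]$ is $1$ if the statement $P$ holds and $0$ otherwise. We put $\Z/\infty=\Z$, so congruence modulo $\infty$ is equality.

\begin{defn}\label{WeightDefn}
Suppose given a set $\Delta$, possibly empty, of pairwise adjacent infinite vertices, and a weight $\mu_v(K)\in\Z/\m(v)$ for each vertex $v$ and each piece $K$ at $v$. Say that $v$ \emph{charges} $K$ if $\mu_v(K)\neq0$. These data form a \emph{weighting} if the following hold.
\begin{enumerate}
\item[(W1)] The weights at each vertex have sum $1$. If $u^\pm$ are half pieces at $v$ and $u\in L_v$, then $\mu_v(u^+)+\mu_v(u^-)=0$.
\item[(W2)] If $v,w$ are distant, $v$ charges $K$ and $w$ charges $Q$, then $w\in|K|$ or $v\in|Q|$ or $K=Q$.
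\item[(W3)] If $u\le v$ and $K$ is a piece at $u$ with $v\notin|K|$, then
$$\mu_u(K)\equiv\sum_{Q\subseteq K}\mu_v(Q)\pmod{\min\{\m(u),\m(v)\}}.$$
\item[(W4)] If, in (W3), $u$ and $v$ are distant and $u$ charges $K$, then the triple $(\mu_u(K),\mu_v(u^+),\mu_v(u^-))$ is $(1,0,0)$ or $(-1,1,1)$.
\item[(W5)] If $u^\pm$ are half pieces at $v$, then $\mu_v(u^+)-\mu_v(u^-)=[u\in\Delta]$. If $u\in\Delta$, then each vertex distant from $u$ charges only the piece containing $u^+$.
\end{enumerate}
A weighting is \emph{symmetric} if it is invariant under every symmetry.
\end{defn}

Our main result is the following.

\begin{thm}\label{Main}
Let $\Gamma'$ be obtained from $\Gamma$ by deleting the central vertices. The sequence
$$1\to\Inn W\to\Aut W\to\Out W\to1$$
splits if and only if $(\Gamma',\m)$ has a symmetric weighting.
\end{thm}

The complement is explicit. The automorphism which moves a piece $K$ by $v$ is corrected by conjugation by $v^{-\mu_v(K)}$. For $\Aut^\ast W$, half pieces are not needed.

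\begin{thm}\label{MainStar}
The group $\Inn W$ has a complement in $\Aut^\ast W$ if and only if one can give weights $\mu_v(K)\in\Z/\m(v)$ to the components $K$ of $\Gamma'\setminus S_v$, for $v\in\Gamma'$, which are invariant under the symmetries of $\Gamma'$, have sum $1$ at each vertex, satisfy (W2), and satisfy (W3) for adjacent $u\le v$.
\end{thm}

For right-angled Coxeter groups both theorems read as follows.

\begin{cor}\label{Coxeter}
Let $W$ be a right-angled Coxeter group with trivial center. Then $\Aut W\to\Out W$ splits if and only if one can choose an odd number of components of each $\Gamma\setminus S_v$, invariantly under symmetries, so that:
\begin{enumerate}
\item if $K,Q$ are chosen at distant vertices $v,w$, then $w\in K$ or $v\in Q$ or $K=Q$;
\item if $S_u\subseteq S_v$, then a component of $\Gamma\setminus S_u$ is chosen exactly when it contains an odd number of the components chosen at $v$.
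\end{enumerate}
\end{cor}

In \S\ref{Applications} we characterize the groups $W$ for which all extensions with kernel $W$ split (Corollary \ref{Extensions}), and we list the free products of cyclic groups for which $\Aut W\to\Out W$ splits (Corollary \ref{FreeProducts}). We also show that, unless $\mathrm{P}=\mathrm{NP}$, Theorem \ref{Main} cannot be replaced by a criterion which can be checked in polynomial time.

\begin{thm}\label{Hard}
It is decidable from $(\Gamma,\m)$ whether $\Aut W\to\Out W$ splits. The problem is NP-hard for right-angled Coxeter groups, and also for right-angled Artin groups.
\end{thm}

The closest earlier results are the sufficient conditions of \cite{GPR} and, for right-angled Coxeter groups, those of Gutierrez and Kaul \cite{GK}. Both build on work of Tits \cite{Tits}, and both contain the application to extensions. Genevois and Martin \cite{GM} describe the automorphism groups of graph products over cycles of length at least five. For free groups of rank at least three there is no splitting \cite{BV,Zimmermann}. Bridson and Vogtmann \cite{BV}, and Marchand \cite{Marchand} for free products of abelian groups, split certain quotient extensions with abelian kernel by correcting the lifts of generators; our corrections are of the same kind. Carette \cite{Carette} showed that the map $\Aut\to\Out$ of any finitely-generated Coxeter group splits over a subgroup of finite index. We do not classify such virtual splittings, but Appendix \ref{Example} shows that they can fail to exist for a right-angled Artin group on five vertices.

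In \S\ref{Preliminaries} we state a theorem which contains both Theorem \ref{Main} and Theorem \ref{MainStar}. We prove that its condition is necessary in \S\ref{Necessity} and sufficient in \S\ref{Sufficiency}. The proof uses generators for $\Aut W$, but no presentation. The applications are in \S\ref{Applications}.

\section{Preliminaries}\label{Preliminaries}

This section fixes notation, describes the generators and records how pieces at different vertices are related.

For $\Lambda\subseteq V$, let $W(\Lambda)$ be the subgroup generated by $\Lambda$ and let $pr_\Lambda:W\to W(\Lambda)$ be the retraction. Let $\Lambda^\perp$ be the set of vertices adjacent to every vertex of $\Lambda$, and $\partial\Lambda$ the set of vertices outside $\Lambda$ adjacent to some vertex of $\Lambda$. We write $\exp_v:W\to\Z/\m(v)$ for the exponent sum of $v$, and $\iota_g(h)=ghg^{-1}$.

We use the following standard facts \cite{Green}, \cite[\S3]{AM}. We have $W(\Lambda)\cap W(\Lambda')=W(\Lambda\cap\Lambda')$. The normalizer of $W(\Lambda)$ is $W(\Lambda\cup\Lambda^\perp)$. The centralizer of a non-trivial power of $v$ is $W(S_v)$, and the center of $W$ is generated by the central vertices. Every finite subgroup is conjugate into $W(\Lambda)$ for some complete $\Lambda$.

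By a \emph{cocycle} we mean a map $c$, from a group acting on a group $B$ to $B$, such that $c(\phi\psi)=\phi(c(\psi))\,c(\phi)$.

For a piece $K$ at $v$, define an automorphism by
$$\chi_{vK}(x)=v^{[x^+\in K]}\,x\,v^{-[x^-\in K]}\qquad(x\in V).$$
These generate an abelian group $E_v$, which contains the partial conjugations by $v$, and their product is $\iota_v$. For $u\le v$ put $r(u,v)=\m(v)/\min\{\m(u),\m(v)\}$, read as $1$ if $u$ is infinite. If also $u\ne v$, the \emph{transvection} $\tau_{uv}$ sends $u$ to $v^{r(u,v)}u$ and fixes the other vertices. It equals $\chi_{vu^+}$ if $u$ is infinite; otherwise we call it a \emph{finite transvection}. A \emph{factor automorphism} is an automorphism of one $\langle v\rangle$, extended by the identity. For infinite $u$, we write $i_u$ for the one which inverts $u$. Corredor and Gutierrez \cite{CG} proved that $\Aut W$ is generated by the symmetries, factor automorphisms, transvections and partial conjugations.

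\begin{lem}[cf.\ \cite{CG}]\label{StarGenerators}
The group $\Aut^\ast W$ is generated by the symmetries, the factor automorphisms, the partial conjugations and the $\tau_{uv}$ with $u,v$ adjacent.
\end{lem}

\begin{proof}
These all lie in $\Aut^\ast W$, so by (\ref{GPReq}) it is enough to treat $\phi\in\Aut^1W$. The set $U_v=\{y\mid S_v\subseteq S_y\}$ is the intersection of the maximal complete subgraphs containing $v$. Now $\phi$ permutes the groups $W(U)$, where $U$ runs over the intersections of maximal complete subgraphs. The quotient of $W(U)$ by the smaller groups of this family is the abelian group $W(\{v\mid U_v=U\})$, whose isomorphism type determines the orders of its vertices. After composing with a symmetry, we may therefore assume that $\phi$ preserves each $W(U)$. By the theorem of \cite{CG} for complete graphs, we may further assume that $\phi$ is trivial on each of the quotients. Then $\phi(v)=vg_v$, where $g_v$ involves only vertices whose stars properly contain $S_v$, and $g_v^{\m(v)}=1$ if $v$ is finite. Adjacent transvections remove the $g_v$, taking the largest stars first.
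\end{proof}

To treat several groups at once, we now allow $\le$ to denote either domination, or a preorder contained in domination which relates no distant vertices. We write $u\sim v$ if $u\le v\le u$, and read Definitions \ref{PieceDefn} and \ref{WeightDefn} with this preorder. Let $\Phi$ be a group of symmetries which preserves $\le$ and contains the transposition of any two equivalent infinite vertices. Let $\A$ be generated by $\Phi$, the factor automorphisms, the $\chi_{vK}$, and the $\tau_{uv}$ with $u\le v$.

\begin{thm}\label{General}
Suppose that $\Gamma$ has no central vertex. Then $\Inn W$ has a complement in $\A$ if and only if there is a $\Phi$-invariant weighting.
\end{thm}

If $u\le v$ are adjacent, then $S_u\subseteq S_v$. If they are distant, then $\le$ is domination, $u$ is infinite, and $\{u\}$ is a component of $\Gamma\setminus S_v$. Thus a component of $\Gamma\setminus S_v$ fails to be a whole piece exactly when $\le$ is domination and the component is a single infinite vertex. This condition does not depend on $v$. Half pieces come from the formalism of Whitehead automorphisms, as in \cite{Day}, and part (1) below is a form of a lemma of \cite{GPR}.

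\begin{lem}\label{Pieces}
\begin{enumerate}
\item Let $v,w$ be distant and let $K$ be a piece at $v$ with $w\notin|K|$. Then either $K$ is a piece at $w$ and $|K|$ misses $S_v\cup S_w$, or $|K|$ is properly contained in a whole piece at $w$ which contains $v$.
\item If $u\le v$, then each whole piece at $v$ lies in a whole piece at $u$. If $u,v$ are also distant, then each piece $K$ at $u$ with $v\notin|K|$ is a piece at $v$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $K=x^\pm$ with $x\in L_v$, then $x\notin S_w$ and the second alternative holds. Otherwise $|K|$ is a component of $\Gamma\setminus S_v$ not containing $w$, so it misses $S_w$. If $\partial|K|\subseteq L_w$, it is a component of $\Gamma\setminus S_w$. If not, a vertex of $\partial|K|$ joins it to $v$ outside $S_w$.

(2) A whole piece at $v$ is connected, misses $S_u$ and contains no vertex $x\le u$. The last claim follows from (1), since $u$ lies in no whole piece at $v$.
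\end{proof}

\section{The weighting determined by a splitting}\label{Necessity}

In this section we prove the `only if' part of Theorem \ref{General}. We first put a complement in a standard position, and then read the weights from it.

Identify $W$ with $\Inn W$, and let $\Sigma$ be a complement in $\A$. Write $\phi=\iota_{c(\phi)}\tilde\phi$ with $\tilde\phi\in\Sigma$. Then $\phi\mapsto\tilde\phi$ is a homomorphism, $c:\A\to W$ is a cocycle, and $c(\iota_g)=g$.

Let $I$ be generated by the $i_u$. As in Davis and Januszkiewicz \cite{DJ}, the group $W\rtimes I$ is a graph product of finite cyclic groups. Its generators are the finite vertices and the involutions $i_u$ and $ui_u$. The element $i_u$ commutes with every generator except $ui_u$, and the remaining generators commute as the corresponding vertices of $\Gamma$ do. Replacing $\Sigma$ by a conjugate, we may assume that the finite group $\tilde I$ lies in the subgroup generated by a maximal complete set of these generators. Such a set consists of a set $\Theta$ of finite vertices, the $ui_u$ for $u$ in some set $\Delta$, and the $i_u$ for $u\notin\Delta$. The set $\Delta\cup\Theta$ is complete in $\Gamma$, and
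\begin{equation}\label{Inversions}
c(i_u)\in u^{-[u\in\Delta]}\,W(\Theta).
\end{equation}

\begin{lem}\label{Support}
Let $\chi=\chi_{vK}$ and let $u\ne v$ be infinite. Then $c(\chi)\in W(V\setminus\{u\})$. If $u\in\Delta$, then $c(\chi)\in v^{[u^+\in K]}W(L_u)$.
\end{lem}

\begin{proof}
The group $W$ is an HNN extension of $P=W(V\setminus\{u\})$ over $W(L_u)$ with stable letter $u$. Since $P$ is self-normalizing, the vertices of the Bass--Serre tree are the conjugates of $P$. The positively oriented edges are the translates of the base edge $(P,uPu^{-1})$. The group generated by $W$, $E_v$ and $I$ acts on this tree. The element $i_u$ reverses the orientation, while $W$, $E_v$ and the other inversions preserve it.

An involution which reverses the orientation fixes no edge pointwise, and so has exactly one fixed point. By (\ref{Inversions}), the fixed point $p$ of $\tilde i_u$ is the vertex $P$ if $u\notin\Delta$, and the midpoint of the base edge if $u\in\Delta$. We claim that $\tilde\chi$ fixes $p$.

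If $K\neq u^\pm$, this holds because $\chi$ commutes with $i_u$. Otherwise consider the abelian group $H=\langle\chi_{vu^+},\chi_{vu^-}\rangle$, which is normalized by $I$. Suppose that $\tilde H$ has no fixed point. Then $v$ is infinite, and $\tilde H$ translates along a unique invariant line. As $i_v$ inverts $H$, the element $\tilde i_v$ reverses this line. One of the involutions $\tilde i_u$ and $\tilde i_u\tilde i_v$ therefore fixes the line pointwise, which is impossible. So $\tilde H$ has a non-empty fixed subtree. It is invariant under $\tilde i_u$ and hence contains $p$.

It follows that $c(\chi)p=\chi p=v^{[u^+\in K]}p$, which gives both assertions.
\end{proof}

\begin{prop}\label{NecessityProp}
The set $\Delta$ and the weights $\mu_v(K)=\exp_vc(\chi_{vK})$ form a $\Phi$-invariant weighting.
\end{prop}

\begin{proof}
\emph{Conditions (W1) and (W5).} By Lemma \ref{Support}, $c(E_v)$ lies in the subgroup generated by $v$ and the finite vertices. On this subgroup $E_v$ preserves $\exp_v$. So $\exp_v\circ\, c$ is a homomorphism on $E_v$. Now (W1) follows from $\prod_K\chi_{vK}=\iota_v$, and from $\chi_{vu^+}\chi_{vu^-}=id$ for $u\in L_v$. Applying $\exp_v\circ\, c$ to the relation $i_u\chi_{vu^+}=\chi_{vu^-}i_u$ gives
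$$\mu_v(u^+)=\mu_v(u^-)-\exp_uc(i_u).$$
This is the first part of (W5). The second part is contained in Lemma \ref{Support}.

\emph{Invariance.} Let $\pi\in\Phi$, $h=c(\pi)$ and $\phi^\pi=\pi\phi\pi^{-1}$. In $W_{\ab}$ we have $\pi c(\phi)-c(\phi^\pi)=\phi^\pi(h)-h$. Taking $\phi=i_u$ gives
$$[\pi u\in\Delta]-[u\in\Delta]=-2\exp_{\pi u}h.$$
Both sides must vanish. So $\Delta$ is invariant, and the class of $h$ involves only finite vertices. Every $\chi_{vK}$ fixes this class, and hence $\mu_{\pi v}(\pi K)=\mu_v(K)$.

\emph{Condition (W3).} We may assume $u\ne v$. Put $\tau=\tau_{uv}$, $r=r(u,v)$ and $\psi=\prod_{Q\subseteq K}\chi_{vQ}$. By Lemma \ref{Pieces}(2),
\begin{equation}\label{Relation}
\tau\chi_{uK}=\chi_{uK}\psi^r\tau.
\end{equation}
We claim that $\psi$ fixes the class of $c(\tau)$ in $W_{\ab}$. If $K$ is whole, then $\psi$ acts trivially on $W_{\ab}$. If $K=x^\pm$, then applying $\exp_x\circ\, c$ to $\tau i_x=i_x\tau$ gives $\exp_xc(\tau)=0$, and the claim follows. Applying $\exp_v\circ\, c$ to (\ref{Relation}) now yields $r\mu_u(K)=r\sum_{Q\subseteq K}\mu_v(Q)$ in $\Z/\m(v)$. This is (W3).

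\emph{Condition (W2).} Let $v,w$ be distant. The group $\langle E_v,E_w\rangle$ preserves the subgroup generated by $v$, $w$ and the finite vertices, and commutes with the retraction of this subgroup onto $\langle v\rangle*\langle w\rangle$. By Lemma \ref{Support}, $c'=pr_{\{v,w\}}\circ c$ is therefore a cocycle on $\langle E_v,E_w\rangle$.

Suppose that $K,Q$ violate (W2). They are disjoint by Lemma \ref{Pieces}(1). So $\chi_{vK}$ and $\chi_{wQ}$ commute, and both fix $v$ and $w$. Hence $g=c'(\chi_{vK})$ and $h=c'(\chi_{wQ})$ commute, while $\exp_vg\ne0$ and $\exp_wh\ne0$. If $v$ is finite, then $g$ has finite order and so lies in a conjugate of $\langle v\rangle$. Then so does $h$, a contradiction. The same applies if $w$ is finite. If both are infinite, then $g\in\langle v\rangle$ and $h\in\langle w\rangle$ by Lemma \ref{Support}, again a contradiction.

\emph{Condition (W4).} Use the cocycle $c'$ of the pair $u,v$. Since $u$ is infinite, $c'(\chi_{vQ})=v^{\mu_v(Q)}$ for every $Q$. Put $g=c'(\chi_{uK})$, $\alpha=\mu_v(u^+)$, $\beta=\mu_v(u^-)$ and $l=\mu_v(K)$. The relation (\ref{Relation}) and its companion $\chi_{vu^-}\chi_{uK}=\chi_{vK}^{-1}\chi_{uK}\chi_{vu^-}$ give
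$$\chi_{vu^+}(g)\,v^\alpha=v^{\alpha+l}g,\qquad \chi_{vu^-}(g)\,v^\beta=v^\beta gv^{-l}.$$
Write $g=v^{a_0}u^{e_1}v^{a_1}\cdots u^{e_n}v^{a_n}$ in normal form, with $e_j=\pm1$. For $0<j<n$, the automorphism $\chi_{vu^+}$ adds $(e_j+e_{j+1})/2$ to $a_j$, and so causes no cancellation. By the first equation, the signs $e_j$ alternate. Thus if $k=\mu_u(K)=\sum e_j$ is non-zero, then $k=e_1=e_n=\pm1$. Comparing last exponents in the first equation gives $\alpha=[k=-1]$. Comparing first exponents in the second gives $\beta=[k=-1]$.
\end{proof}

\section{The splitting determined by a weighting}\label{Sufficiency}

In this section $\Gamma$ has no central vertex and carries a $\Phi$-invariant weighting. We correct the generators of $\A$ by inner automorphisms, and show that the resulting group contains no non-trivial inner automorphism. To do so we confine such automorphisms to a subgroup $W(\Omega)$, and then examine the direct factors of $W(\Omega)$ in turn.

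\subsection{The complement}

Note first that no vertex $u\in\Delta$ is equivalent to another vertex $v$. Otherwise $v\in\Delta$ by invariance, so $v$ is infinite and adjacent to $u$, and (W1) and (W5) give $2\mu_v(u^+)=1$ in $\Z$.

Define
$$\sigma_{vK}=\iota_v^{-\mu_v(K)}\chi_{vK},\qquad \tilde i_u=\iota_u^{[u\in\Delta]}\,i_u.$$
Let $\Sigma_0$ be generated by the $\sigma_{vK}$ and the finite transvections in our generating set for $\A$. Let $F$ be the finite group generated by $\Phi$ and the factor automorphisms. The $\tilde i_u$ are commuting involutions, since $\Delta$ is complete. They are permuted by $\Phi$ and commute with the factor automorphisms of finite vertices. So replacing each $i_u$ by $\tilde i_u$ defines a homomorphism $f\mapsto\tilde f$ from $F$ onto a subgroup $\tilde F$ of $\A$.

Let $F_1$ consist of those $f\in F$ which send every vertex to a power of an equivalent vertex, and which fix every infinite vertex that is alone in its class. Such an $f$ fixes $\Delta$ pointwise, so $\tilde f=f$.

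\begin{lem}\label{Complement}
The group $\tilde F$ normalizes $\Sigma_0$. The group $\Sigma=\Sigma_0\tilde F$ satisfies $\A=(\Inn W)\Sigma$ and $\Sigma\cap\Inn W\subseteq\Sigma_0F_1$.
\end{lem}

\begin{proof}
Conjugation by an element of $\Phi$, or by a factor automorphism of a finite vertex, takes each generator of $\Sigma_0$ to a power of a generator. The element $\tilde i_u$ commutes with the finite transvections and inverts each $\sigma_{uK}$.

Let $v\ne u$, and let $K'$ be obtained from $K$ by exchanging $u^+$ and $u^-$. Then $\sigma':=i_u\sigma_{vK}i_u=\iota_v^{-\mu_v(K)}\chi_{vK'}$. If $u\notin\Delta$, this is $\sigma_{vK'}$ by (W5). If $u\in\Delta$, then (W5) gives $\sigma_{vK}(u)=uv^d$, where
$$d=[u^+\in K]-[u^-\in K]=\mu_v(K)-\mu_v(K').$$
So $\sigma'(u)=v^{-d}u$ and $\iota_u\sigma'\iota_u^{-1}=\iota_v^d\sigma'=\sigma_{vK'}$. This proves the first claim, and $\A=(\Inn W)\Sigma$ is clear.

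Suppose that $s\tilde f$ is inner, with $s\in\Sigma_0$. Then $f$ acts on $W_{\ab}$ as $s^{-1}$ does. A generator of $\Sigma_0$ changes the class of a vertex $x$ only by a multiple of a vertex $y\ge x$ with $y\ne x$. Hence $f$ sends each $x$ to a power of a vertex $x'\ge x$, and $x'\sim x$ because $f$ has finite order. If $x$ is alone in its class, then $f$ fixes $x$ modulo the strictly larger vertices, and so fixes $x$. Thus $f\in F_1$.
\end{proof}

Put $\Sigma_1=\Sigma_0F_1$ and $N=\{g\in W\mid\iota_g\in\Sigma_1\}$. We must show that $N$ is trivial. By the \emph{generators} of $\Sigma_1$ we mean those of $\Sigma_0$ together with the elements of $F_1$.

\subsection{Invariant subgroups and quotients}

Write $x\to v$, and call this an \emph{arrow}, if $x,v$ are distant and $v$ charges a piece $K$ with $x\notin|K|$. Call $\Lambda\subseteq V$ \emph{closed} if it contains $v$ whenever it contains some $x$ with $x\to v$ or $x\le v$.

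Suppose that neither $x\to v$ nor $x\le v$. Then either $x\in L_v$, or $x$ lies in a whole piece at $v$ which is the only piece charged by $v$. In both cases every $\sigma_{vK}$ fixes $x$. Conversely, if $x\to v$ or $x\le v$, then some generator sends $x$ to an element whose normal form involves $v$. Hence $W(\Lambda)$ is $\Sigma_1$-invariant if and only if $\Lambda$ is closed. Define
$$\Omega=\bigcap_{\Lambda\text{ closed}}(\Lambda\cup\Lambda^\perp).$$
Then $W(\Omega)$ is the intersection of the normalizers of these invariant subgroups. Therefore $\Omega$ is closed and $N\subseteq W(\Omega)$.

\begin{lem}\label{NoArrow}
Let $x\le v$ be distant, and suppose that there is no arrow $x\to v$. Then the component $D$ of $\Gamma\setminus S_x$ containing $v$ is a whole piece, it is the only piece charged by $x$, and $D\cup L_x$ is closed. In particular $x\notin\Omega$.
\end{lem}

\begin{proof}
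The vertex $v$ charges no piece other than $x^\pm$. If $x$ charged a piece $K$ with $v\notin|K|$, then (W3) and (W4) would give $\mu_v(K)=\pm1$. So it does not. If $v\le x$, it follows that $\mu_x(v^+)+\mu_x(v^-)=1$ in $\Z$. Then $v\in\Delta$ by (W5), which is impossible as $v\sim x$. Hence $D$ is whole and $\mu_x(D)=1$.

Put $\Lambda=D\cup L_x$, and let $y\in\Lambda$ and $z\notin\Lambda$. Then $D$ misses $S_z$. Suppose that $y\le z$. If $y\in L_x$, then $v\in L_y\subseteq S_z$, which is false. If $y\in D$, then $y$ is infinite and $\{y\}$ is a component of $\Gamma\setminus S_z$. So $D=\{y\}$, although $D$ is whole. Thus $y\not\le z$.

There is no arrow $y\to x$, so let $z\ne x$ charge a piece $Q$. Applying (W2) to $v$ and $z$, we get $v\in|Q|$ or $Q=x^\pm$. The latter contradicts (W4), applied to $x\le z$ and the piece $D$. So $v\in|Q|$, whence $\Lambda\setminus S_z\subseteq|Q|$. Thus there is no arrow $y\to z$, and $\Lambda$ is closed. Finally, $x\notin\Lambda\cup\Lambda^\perp$.
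\end{proof}

For $X\subseteq V$, let $Y=\{y\mid y\le v\text{ for some }v\in X\}$ be its \emph{lower set}. The group $G=(\Inn W)\Sigma_1$ preserves the kernel of $pr_Y$, so each $\phi\in G$ induces an automorphism $\bar\phi$ of $W(Y)$. Such quotients, and the subgroups $W(U)$ in the next proof, are familiar tools; see \cite{Laurence,SS}.

\begin{lem}\label{Cocycle}
Suppose that $C$ is a whole piece at every vertex of a non-empty set $X$, with lower set $Y$. There is a cocycle $f_C:G\to W(Y)$ such that
$$f_C(\iota_g)=pr_Y(g),\qquad f_C(\sigma_{yK})=y^{[C\subseteq K]-\mu_y(K)}\quad(y\in Y),$$
and which is trivial on the other generators of $\Sigma_1$.
\end{lem}

\begin{proof}
Fix $x\in|C|$ and put $U=\{u\mid x\le u\}$. The group $W(U)$ is preserved by $F_1$, by the finite transvections, and by the $\chi_{yK}$ with $y\in U$.

Let $y\notin U$, so that no $u\in U$ satisfies $u\le y$. If $x\in L_y$, then $U\subseteq L_y$. If $x\notin S_y$, then every $u\in U\setminus S_y$ lies in the same component of $\Gamma\setminus S_y$ as $x$. Indeed, if $u$ is distant from $x$, then $\le$ is domination and $x$ is infinite, so $x\not\le y$ provides a vertex of $L_x\setminus S_y$, and this vertex is adjacent to $u$. In both cases $\chi_{yK}$ acts on $W(U)$ as conjugation by $y^{[x\in|K|]}$.

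So each $\phi\in G$ satisfies $\phi(W(U))=hW(U)h^{-1}$ for some $h$, which is unique up to right multiplication by $W(U\cup U^\perp)$. For $v\in X$ we have $x\not\le v$ and $x\notin S_v$. Hence $Y$ misses $U\cup L_x$, which contains $U\cup U^\perp$. Thus $f_C(\phi)=pr_Y(h)$ is a well-defined cocycle. For $y\in Y$, Lemma \ref{Pieces}(2) shows that $x\in|K|$ if and only if $C\subseteq K$. This gives the stated values.
\end{proof}

A \emph{factor} of $\Omega$ is the vertex set of a connected component of the complement graph of $\Omega$. The group $W(\Omega)$ is the direct product of the $W(X)$ over the factors $X$. So it suffices to prove that $pr_X(N)$ is trivial for each factor.

\subsection{Factors with one vertex}

\begin{prop}\label{OneVertex}
If $\{v\}$ is a factor of $\Omega$, then $\exp_v$ vanishes on $N$.
\end{prop}

\begin{proof}
The set $\Omega$ is closed and lies in $S_v$. So each $z\notin S_v$ charges a single piece $D_z$, which is whole and contains $v$. Let $Y$ be the lower set of $\{v\}$, and put $Y_1=Y\cap S_v$ and $Y_2=Y\setminus S_v$.

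Let $z\in Y_2$. Then $Y_1\subseteq D_z$. So the $\sigma_{zK}$ fix $Y_1$ pointwise, and no vertex of $Y_1$ is equivalent to $z$. Hence $\Sigma_1$, acting on $W(Y)$, preserves $W(Y_1)$. It therefore acts on $M=W(Y_1)_{\ab}\otimes\Z/\m(v)$. For $g\in N$ we have $pr_Y(g)\in W(Y_1)$; write $\bar g$ for its class in $M$.

Every piece $Q\neq z^\pm$ charged by $v$ lies in $D_z$. For otherwise $Q$ would be an uncharged piece at $z$, by Lemma \ref{Pieces}(1), and (W3) would give $\mu_v(Q)=0$.

Let $v$ charge $Q$, where $|Q|$ misses $S_v$. We construct a cocycle $f_Q:\Sigma_1\to M$ such that
$$f_Q(\iota_g)=\bar g\quad(g\in N),\qquad f_Q(\sigma_{yK})=\bigl([Q\subseteq K]-\mu_y(K)\bigr)y\quad(y\in Y_1),$$
and which vanishes on the other generators. If $Q$ is whole, the cocycle of Lemma \ref{Cocycle} is trivial on each $\sigma_{zK}$ with $z\in Y_2$, because $Q\subseteq D_z$. So it maps $\Sigma_1$ into $W(Y_1)$, and we take its image in $M$.

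If $Q=w^\pm$, then $w\in Y_2$, and $w\in D_z$ for all other $z\in Y_2$. So $w$ is alone in its class, and it is fixed by $F_1$ and by all $\sigma_{zK}$ with $z\in Y_2$. Each $\phi\in\Sigma_1$ thus satisfies $\bar\phi(w)=awb^{-1}$ with $a,b\in W(Y_1)$. These elements are unique, as $w$ has no neighbor in $Y_1$. They define the required cocycles for $w^+$ and $w^-$ respectively.

To account for the remaining pieces, put $\eta=\sum\mu_v(w^+)w\in M$, the sum being over the infinite $w\in Y_1\setminus\{v\}$. We claim that $F_1$ fixes $\eta$. If $v$ is infinite, then $\eta=0$ by (W1) and (W5). If $v$ is finite, consider a class containing more than one such $w$. On this class $\mu_v(w^+)$ is constant by invariance, and $2\mu_v(w^+)=0$ by (W1) and (W5). The claim follows.

Now consider the cocycle
$$f(\phi)=\phi(\eta)-\eta+\sum_Q\mu_v(Q)f_Q(\phi),$$
where the sum is over the charged pieces missing $S_v$. By (W1), we have $f(\iota_g)=\bar g$ for $g\in N$, and
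$$f(\sigma_{yK})=\Bigl(\sum_{Q\subseteq K}\mu_v(Q)-\mu_y(K)\Bigr)y\qquad(y\in Y_1),$$
where the sum is now over all pieces at $v$ contained in $K$. If $v\notin|K|$, this is zero by (W3). If $K=v^\pm$, then $y$ and $v$ are infinite and adjacent, so $\mu_y(K)=0$, and the sum is empty. The cocycle $f$ also vanishes on the other generators. So $f=0$, and $\bar g=0$ for every $g\in N$.
\end{proof}

\subsection{Factors with more than one vertex}

Fix a factor $X$ with at least two vertices. An arrow which starts in $X$ ends in $X$. If $y\in\Omega\setminus X$ and $v\in X$, then $y\not\le v$, since $X\subseteq L_y$ and $X\not\subseteq S_v$. Hence $\Omega\setminus X$ is closed. Let $X_0$ be the set of endpoints of arrows starting in $X$.

\begin{lem}\label{Paths}
For each $v\in X$ there is $x\in X_0$ with $S_x\subseteq S_v$. Each vertex of $X$ is joined to each vertex of $X_0$ by a non-empty directed path of arrows.
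\end{lem}

\begin{proof}
If $x,v\in X$ are distant, the definition of $\Omega$ puts $v$ in the smallest closed set containing $x$. So there is a chain of arrows and relations $\le$ from $x$ to $v$. It stays in $X$, because $\Omega$ and $\Omega\setminus X$ are closed. By Lemma \ref{NoArrow}, each step is an arrow or a relation between adjacent vertices. Since $S_x\not\subseteq S_v$, some step is an arrow. The complement graph of $X$ is connected, so any two vertices of $X$, equal or not, are joined by such a chain containing an arrow.

If $x\le y$ are adjacent and $y\to z$, then $x\to z$. So the chain may be shortened to a non-empty path of arrows followed by adjacent relations. This proves the first claim. If the last vertex is in $X_0$, we may begin with a chain whose last step is an arrow. This proves the second.
\end{proof}

In particular, every vertex of $X$ is distant from some vertex of $X_0$.

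\begin{prop}\label{CommonPiece}
If some piece $C$ is charged by every vertex of $X_0$, then $pr_X(N)$ is trivial.
\end{prop}

\begin{proof}
By Lemma \ref{Pieces}(1), $|C|$ misses $S_x$ for all $x\in X_0$.

\emph{Suppose first that $C=w^\pm$.} Applying (W2) to two distant vertices of $X_0$, we see that they do not charge the other half of $w$. So $w\in\Delta$, and by (W5) no arrow starts at $w$. By Lemma \ref{NoArrow}, $w\notin\Omega$, and there is a closed set $\Lambda=D\cup L_w$ which omits $w$ and contains every other $z\ge w$. By (W5), $\sigma_{zK}(w)\in w\langle z\rangle$ for $z\in\Lambda$. The remaining generators fix $w$. So $\Sigma_1$ preserves the coset $wW(\Lambda)$.

For $g\in N$, it follows that $g$ and $w^{-1}gw$ both lie in $W(V\setminus\{w\})$. Britton's lemma gives $g\in W(L_w)$. But $L_w\subseteq S_x$ for all $x\in X_0$, so $L_w$ misses $X$. Hence $pr_X(g)=1$.

\emph{Suppose now that $C$ is whole.} Let $v\in X$. Choose $x,w\in X_0$ with $S_x\subseteq S_v$ and $v\notin S_w$. Then $v\notin|C|\cup\partial|C|$ and $\partial|C|\subseteq L_v$. So $C$ is a whole piece at $v$. Moreover,
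\begin{equation}\label{OtherPieces}
\text{if $v\in X$ charges $K\ne C$, then $X\setminus S_v\subseteq|K|$.}
\end{equation}
Indeed, given $y\in X\setminus S_v$, choose $y_0\in X_0$ with $S_{y_0}\subseteq S_y$. Then (W2) gives $y_0\in|K|$, and so $y\in|K|$.

Let $Y$ be the lower set of $X$, so that $Y\cap\Omega=X$. For $y\in Y$, let $K_y$ be the piece at $y$ containing $C$, and put $k_y=\mu_y(K_y)$. Define an endomorphism $e$ of $W(Y)$ by $e(y)=y^{k_y}$. By (W3),
\begin{equation}\label{Congruence}
k_x\equiv k_v\pmod{\min\{\m(x),\m(v)\}}\qquad\text{for $x\le v$ in $X$.}
\end{equation}
For $\phi\in G$ put $\phi'=\iota_{f_C(\phi)}^{-1}\bar\phi$. By Lemma \ref{Cocycle}, the map $\phi\mapsto\phi'$ is a homomorphism $G\to\Aut W(Y)$ which kills $\Inn W$. We shall prove that
\begin{equation}\label{Intertwine}
\bar\phi\circ e=e\circ\phi'\quad\text{on $W(X)$, for all $\phi\in\Sigma_1$.}
\end{equation}
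This is enough. For if $g\in N$, then taking $\phi=\iota_g$ shows that $pr_X(g)$ commutes with $x^{k_x}\ne1$ for every $x\in X_0$. No vertex of $X$ lies in all the stars of these $x$, so $pr_X(g)=1$.

The automorphisms $\phi'$ need not preserve $W(X)$, so we first enlarge this subgroup. Let $y\in Y\setminus X$. Then $y\notin\Omega$ and $X\not\subseteq S_y$. So $y$ charges a single piece $D_y$, which is whole and contains $X\setminus S_y$. Let $Z$ be the set of such $y$ with $D_y\ne K_y$. We claim that
$$k_y\equiv0\pmod{\min\{\m(z),\m(y)\}}\qquad\text{if $z\in Z$ and $z\le y\in Y$.}$$
Choose $x\in X\setminus S_y$. Then $x\in D_z$, so $x\notin|K_z|$, while $K_y\subseteq K_z$. If $y\notin X$, this shows that $K_y\ne D_y$, so $k_y=0$. If $y\in X$, then $y\in S_z\cup D_z$, so (W3) applies to $K_z$. By (\ref{OtherPieces}), $y$ charges no piece in $K_z$ other than $C$. The claim follows.

Let $J$ be the normal closure in $W(Y)$ of the elements $y^{r(z,y)}$, where $z\in Z$ and $z\le y\in Y$. Then $Z\subseteq J$, and $J\subseteq\ker e$ by the claim. For fixed $z$, these elements generate $W(\{y\in Y\mid y\ge z\})$ if $z$ is infinite, and the $\m(z)$-torsion subgroup of this abelian group if $z$ is finite. It follows that $J$ is $G$-invariant. Put $B=W(X)J$.

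We check that each generator $\phi$ of $\Sigma_1$ satisfies $\phi'(B)=B$, and $\bar\phi e(x)=e\phi'(x)$ for $x\in X$. It then satisfies $\bar\phi e=e\phi'$ on $B$. These two properties pass to products and inverses, so (\ref{Intertwine}) will follow.

If $\phi$ is a finite transvection or lies in $F_1$, then $\phi'=\bar\phi$ preserves $W(X)$, and we use (\ref{Congruence}). If $\phi=\sigma_{yK}$ with $y\notin X$, then $\bar\phi$ fixes $X$ pointwise and $f_C(\phi)\in J$, which suffices. Finally let $\phi=\sigma_{vK}$ with $v\in X$. Then $\phi'$ preserves $W(X)$. Putting
$$a_\pm=[x^\pm\in K]-\mu_v(K),\qquad b_\pm=[x^\pm\in K]-[K=C],$$
we must show that
$$(v^{a_+}xv^{-a_-})^{k_x}=v^{k_vb_+}\,x^{k_x}\,v^{-k_vb_-}.$$
If $x\in S_v$, this is trivial unless $K=x^\pm$, in which case it follows from (\ref{Congruence}). If $x$ lies in a whole piece $D$ at $v$, then (\ref{OtherPieces}) gives $\mu_v(K)=k_v[K=C]+(1-k_v)[K=D]$. So $a_+=a_-=k_vb_+=k_vb_-$, as required.

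There remains the case that $x\le v$ are distant. Here $k_v\equiv k_x$, and $k_x\in\{0,1,-1\}$ by (W4). If $k_x=0$, both sides are trivial. If $k_x=1$, then (W4) and (\ref{OtherPieces}) give $\mu_v(K)=[K=C]$, so $a_\pm=b_\pm$. If $k_x=-1$, they give $\mu_v(K)=[K=x^+]+[K=x^-]-[K=C]$, so $a_\pm=-b_\mp$. The identity holds in each case.
\end{proof}

When there is no common piece, the graph near $X$ falls into exactly three parts.

\begin{lem}\label{ThreeParts}
Suppose that no piece is charged by every vertex of $X_0$. Then there are $\Lambda\subseteq V$ and components $A_1,A_2,A_3$ of $\Gamma\setminus\Lambda$, each meeting $X$ and together containing $X$, with the following property. If $\{i,j,k\}=\{1,2,3\}$ and $v\in X\cap A_i$, then $A_j$ and $A_k$ are whole pieces at $v$, and $v$ charges no other piece.
\end{lem}

\begin{proof}
Let $K$ be charged by some vertex of $X_0$. By Lemma \ref{Paths}, there is an arrow $y\to z$ in $X_0$ such that $y$ charges $K$ and $z$ does not. Let $z$ charge $Q$, with $y\notin|Q|$. Then $z\in|K|$ by (W2). Call $(y,z,Q)$ an \emph{exit} from $K$.

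Choose $K$ as above with $|K|$ minimal. Let $(y,z,Q)$ be an exit from $K$, and let $(y',z',R)$ be an exit from $Q$. By minimality and Lemma \ref{Pieces}(1), $Q$ is also a piece at $y$. Since $z'\in|Q|$ and $|Q|\ne|K|$, we have $z'\notin S_y\cup|K|$. So (W2) gives
$$R=K\quad\text{or}\quad y\in|R|.$$
Thus $|R|$ contains $z$ or $y$, and so is not contained in $|Q|$. By Lemma \ref{Pieces}(1), $R$ is also a piece at $y'$.

Put $\Lambda=\partial|Q|$, so that $y,z,y'\in\Lambda^\perp$. We have $\partial|R|\subseteq L_{y'}\cap L_{z'}\subseteq\Lambda$. Conversely, $|R|$ misses $\Lambda\subseteq L_{y'}$ and contains $y$ or $z$, so $\Lambda\subseteq\partial|R|$. Hence $z'\in\Lambda^\perp$, and $A_1=|Q|$ and $A_2=|R|$ are distinct components of $\Gamma\setminus\Lambda$. The vertex $y'$ lies in a third component $A_3$. Each $A_i$ meets $X_0\cap\Lambda^\perp$. Note that $A_i$ is a component of $\Gamma\setminus S_v$ for every $v\in\Lambda^\perp\setminus A_i$.

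Say that $A_i$ \emph{charges} $A_j$ if some vertex of $A_i\cap\Lambda^\perp$ charges a piece with underlying set $A_j$. We claim that, of any two of the three components, one charges the other. Certainly $A_3$ charges $A_1$, and $A_1$ charges $A_2$. Condition (W2), applied to $(y,K)$ and $(y',Q)$, gives $y'\in S_y\cup|K|$. If $R=K$, then $y\in A_3$, so $A_3$ charges $A_2$. If $y\in|R|$, then $|K|=A_3$, so $A_2$ charges $A_3$. This proves the claim. With (W2) it gives, for $i\ne j$:
\begin{equation}\label{Meets}
\text{if $v\notin\Lambda\cup A_i\cup A_j$, then each piece charged by $v$ meets $A_i\cup A_j$.}
\end{equation}

It follows that each $v\in\Lambda^\perp$ lies in one of the three components, and charges only pieces lying over the other two. Next let $v\notin\Lambda\cup\Lambda^\perp$. Choose $\lambda\in\Lambda\setminus S_v$, and $i\ne j$ with $v\notin A_i\cup A_j$. The component of $\Gamma\setminus S_v$ containing $\lambda$ contains $A_i$, $A_j$ and $\Lambda^\perp\setminus S_v$. By (\ref{Meets}), no arrow leads from $\Lambda^\perp$ to $v$. So no arrow leaves $\Lambda^\perp$, and Lemma \ref{Paths} gives $X_0\subseteq\Lambda^\perp$. By the same lemma, each $v\in X$ satisfies $\Lambda\subseteq S_v$ and $v\notin\Lambda$. Thus $X\subseteq\Lambda^\perp$.

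It remains to show that the $A_i$ are whole. If not, then some $A_i$ is a single infinite vertex $x$, with $x\le v$ for all $v\in\Lambda^\perp$. By (W4) the non-zero weights at $x$ are $\pm1$. By (W3), a piece over $A_j$ charged by $x$ is also charged by each vertex of $A_k\cap\Lambda^\perp$. So (W2) shows that $x$ charges at most one piece over $A_j$, and likewise at most one over $A_k$. By (W1), $x$ charges exactly one piece, say over $A_j$, and with weight $1$. Then (W4) shows that no vertex of $A_k\cap\Lambda^\perp$ charges $x^\pm$. So neither of $A_i,A_k$ charges the other, a contradiction.
\end{proof}

The last step of the next proof is a direct form of the known amalgam structure of the outer automorphisms of a free product of three groups; compare \cite{CollinsGilbert}.

\begin{prop}\label{NoCommonPiece}
If no piece is charged by every vertex of $X_0$, then $pr_X(N)$ is trivial.
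\end{prop}

\begin{proof}
In the notation of Lemma \ref{ThreeParts}, put $B_i=W(X\cap A_i)$. The group $\Sigma_1$ acts on
$$W(\Omega)/W(\Omega\setminus X)=W(X)=B_1*B_2*B_3.$$
This group has trivial center. So it suffices to show that $\Sigma_1$ induces no non-trivial inner automorphism on it.

For each $i$, fix an order $j,k$ of the other indices. Define endomorphisms of $B_i$ by $e_i(v)=v^{\mu_v(A_j)}$ and $e_i'(v)=v^{\mu_v(A_k)}$. By (W2), two distant vertices of $X\cap A_i$ each charge only one piece, and it is the same piece. Hence the images of $e_i$ and $e_i'$ commute, and $e_i(a)e_i'(a)=a$ for all $a\in B_i$.

Let $T$ be the group of automorphisms of $W(X)$ which preserve each $B_i$ and commute there with $e_i$, and so with $e_i'$. For $a,b\in B_i$, let $\theta_{a,b}$ fix $B_i$ and conjugate $B_j$ and $B_k$ by $a$ and $b$ respectively. The map $(a,b)\mapsto e_i(a)e_i'(b)$ is a $T$-equivariant homomorphism. Therefore
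$$H_i=\{\theta_{a,b}\,t\mid t\in T,\ a,b\in B_i,\ e_i(a)e_i'(b)=1\}$$
is a group. An element of $H_i\setminus T$ has $a\ne b$.

Each generator of $\Sigma_1$ acts as an element of some $H_i$. Indeed, vertices of $X$ in different $A_i$ are not related by $\le$, so the finite transvections and $F_1$ act as elements of $T$, by (W3). The $\sigma_{vK}$ with $v\notin X$ act trivially. Let $v\in X\cap A_i$. Then $\sigma_{vK}$ preserves $B_i$ and commutes with $e_i$. On a vertex adjacent to $v$ this follows from (W3), and on a vertex distant from $v$ it follows because $e_i$ fixes both vertices or kills both. The corresponding pair $(a,b)$ is $(v^{\mu_v(A_k)},v^{-\mu_v(A_j)})^{\pm1}$ if $K$ is $A_j$ or $A_k$, and is trivial otherwise. So $\sigma_{vK}$ acts as an element of $H_i$.

Let $W(X)$ act on the Bass--Serre tree of the tripod with leaf groups $B_i$ and all other groups trivial. For $\phi\in\langle H_1,H_2,H_3\rangle$, let $p_i(\phi)$ be the vertex fixed by $\phi(B_i)$. Call $i$ the \emph{middle} of $\phi$ if $p_i(\phi)$ lies between $p_j(\phi)$ and $p_k(\phi)$. There is at most one middle, and an inner automorphism has none.

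Suppose that $i$ is not the middle of $\phi$, and let $\psi=\theta_{a,b}t\in H_i\setminus T$. The three vertices of $\phi\psi$ are $p_i(\phi)$, $\phi(a)p_j(\phi)$ and $\phi(b)p_k(\phi)$. The geodesics from $p_i(\phi)$ to $p_j(\phi)$ and $p_k(\phi)$ begin with the same edge. The elements $\phi(a)\neq\phi(b)$ fix $p_i(\phi)$ and send this edge to different edges. So $i$ is the middle of $\phi\psi$.

Every element of $\langle H_1,H_2,H_3\rangle\setminus T$ is a product of elements of the sets $H_i\setminus T$ with consecutive indices distinct. By induction it has a middle, and so is not inner. An inner automorphism in $T$ is trivial, since the normalizers of $B_1$ and $B_2$ meet trivially.
\end{proof}

\begin{proof}[Proof of Theorem \ref{General}]
A complement gives a weighting by Proposition \ref{NecessityProp}. Given a weighting, Propositions \ref{OneVertex}, \ref{CommonPiece} and \ref{NoCommonPiece} show that $N$ is trivial. So the group $\Sigma$ of Lemma \ref{Complement} is a complement.
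\end{proof}

\begin{proof}[Proof of Theorems \ref{Main} and \ref{MainStar}]
The group $W$ is the direct product of its center and $W'=W(\Gamma')$, and $\Gamma'$ has no central vertex. The natural homomorphisms $\Aut W\to\Aut W'$ and $\Aut W'\to\Aut W$ respect the subgroups $\Aut^\ast$, and restrict to isomorphisms of the inner automorphism groups. Under either of them, the preimage of a complement is a complement. So we may assume $\Gamma=\Gamma'$.

Let $\Phi$ be the group of all symmetries. If $\le$ is domination, then $\A=\Aut W$ by \cite{CG}, and Theorem \ref{General} is Theorem \ref{Main}. If $\le$ is domination restricted to adjacent or equal vertices, then $\A=\Aut^\ast W$ by Lemma \ref{StarGenerators}. In this case every component is a whole piece and (W4) is vacuous. The weights of half pieces cancel in pairs, so a weighting restricts to weights as in Theorem \ref{MainStar}. Conversely, such weights extend by zero to a weighting with $\Delta=\emptyset$.
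\end{proof}

\begin{rem}
Let $\le$ be equality and let $\Phi$ be trivial. Order $V$, and let $v$ give weight $1$ to the component containing the first vertex outside $S_v$, and weight $0$ to the others. Lemma \ref{Pieces}(1) gives (W2). For this weighting $\Sigma_0$ is the group $\Out^0W$ of \cite{GPR}, so Theorem \ref{General} contains the bracketed splitting in (\ref{GPReq}).
\end{rem}

\section{Applications}\label{Applications}

We first turn the sufficient conditions of \cite{GK,GPR} for extensions to split into a characterization. We then solve the weighting conditions in two families, and prove Theorem \ref{Hard}.

\begin{cor}\label{Extensions}
Every group extension with kernel $W$ splits if and only if $\Gamma$ has no central vertex and $(\Gamma,\m)$ has a symmetric weighting.
\end{cor}

\begin{proof}
If $W$ has trivial center, then $\Aut W\to\Out W$ is an extension with kernel $W$, and every other such extension is a pullback of it. So Theorem \ref{Main} applies. If $v$ is central, embed $\langle v\rangle$ in a cyclic group $C$ in which it has no complement. Then $W$ has no complement in $W(V\setminus\{v\})\times C$.
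\end{proof}

The next condition places no restriction on symmetries or transvections.

\begin{cor}
If each $\Gamma\setminus S_v$ has a component containing more than half of the vertices of $\Gamma$, then $\Aut W\to\Out W$ splits for every $\m$.
\end{cor}

\begin{proof}
These components are whole pieces. Give them weight $1$, give all other pieces weight $0$, and take $\Delta=\emptyset$. Any two of them intersect, so (W2) and (W3) follow from Lemma \ref{Pieces}. The other conditions and symmetry are clear.
\end{proof}

\begin{cor}\label{FreeProducts}
Let $W$ be a free product of $n\ge2$ cyclic groups, of which $k$ are infinite and the rest have prime power order. Then $\Aut W\to\Out W$ splits exactly in the following cases:
\begin{enumerate}
\item $n=2$ and $k\le1$;
\item $n\ge3$, $k=1$, and some odd order occurs exactly once;
\item $n=3$, $k=0$, and the orders are not of the form $q,q,2^a$;
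\item $n\ge4$, $k=0$, some order $p^a$ occurs exactly once, and some other order occurs a number of times prime to $p$.
\end{enumerate}
\end{cor}

\begin{proof}
If $n=2$ and $k\le1$, take $\Delta$ to be the set of infinite vertices; the weights are then determined. If $n=k=2$, then (W1) and (W5) force both vertices into $\Delta$, which is impossible.

Let $n\ge3$ and let $u$ be infinite. By (W3) and (W4), a piece $K$ charged by $u$ has weight $\pm1$ and is charged by every vertex outside $|K|$. By (W2), any two pieces charged by $u$ cover $V\setminus\{u\}$. The number of such pieces is odd, so there is just one, say $K$. By (W2) and (W4), every vertex outside $|K|$ charges only $K$. In particular $u\notin\Delta$. As $u$ was arbitrary, $\Delta=\emptyset$, and so $K$ is a finite vertex $x$. By (W3), $x$ charges only $u^\pm$, for every infinite $u$. Thus $k=1$ and $2\mu_x(u^+)=1$. Hence $\m(x)$ is odd, and by symmetry no other vertex has this order. Conversely, these weights form a symmetric weighting in case (2).

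Let $n\ge 3$ and $k=0$. Form a graph on $V$ by joining each vertex to the vertices it charges. Condition (W2) says that any two edges meet. For $n=3$ this is no restriction. For $n\ge4$ it says that the graph is a star, and by symmetry no other vertex has the order of its center. It remains to choose weights with sum $1$, at every vertex if $n=3$ and at the center if $n\geq4$, which are constant on vertices of equal order. This is possible exactly in cases (3) and (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Hard}]
There are finitely many choices for $\Delta$, for the set of weights which are allowed to be non-zero, and for the alternatives in (W4). After these choices, the conditions form a finite system of linear equations and congruences over $\Z$. So the problem is decidable.

For hardness we use the NP-complete problem positive one-in-three satisfiability \cite[LO4]{GJ}. An instance is a family of three-element sets $z$, called clauses, whose union is the set of variables. A solution is a set of variables which meets each clause exactly once. Let $\m$ be constantly $2$ or constantly $\infty$, and build $\Gamma$ as follows.

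The \emph{outer} vertices are $t_i,f_i$ for each variable $i$, and a pair $P_{zi}$ of adjacent vertices for each clause $z$ and each $i\in z$. The other edges between outer vertices join $t_i$ to $P_{zi}$, and $f_i$ to $P_{zj}$, for distinct $i,j\in z$. Put $P_z=\bigcup_{i\in z}P_{zi}$. The \emph{control} vertices are $u_i$ for each variable and $a_z,b_z,c_z$ for each clause. Their adjacencies are specified by
\begin{align*}
V\setminus S_{c_z}&=P_z, & V\setminus S_{a_z}&=P_z\cup\{b_z\},\\
V\setminus S_{u_i}&=\{t_i,f_i\}\cup\textstyle\bigcup_{z\ni i}P_z, & V\setminus S_{b_z}&=P_z\cup\{a_z\}.
\end{align*}
Finally, in the complement graph, attach a cycle at each outer vertex, using new vertices. Take the lengths of these cycles to be $4,5,6,\dots$. The graph $\Gamma$ has polynomial size and no central vertex.

The new vertices are those of valence two in the complement graph. So every symmetry fixes the outer vertices, hence fixes each $u_i$ and $c_z$, and preserves each pair $\{a_z,b_z\}$. If $v$ is not a control vertex, then $\Gamma\setminus S_v$ is connected, has at least two vertices and contains a new vertex. So $v$ has a unique whole piece and dominates no control vertex. The relations between distinct control vertices are $a_z,b_z,u_i\le c_z$ for $i\in z$, together with $a_z\sim b_z$ in the Artin case. The $P_{zi}$ are whole pieces at $a_z$, $b_z$ and $c_z$. At $u_i$ there are two whole pieces, $T_i\ni t_i$ and $F_i\ni f_i$.

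In any weighting, (W1) and (W3) give
$$\mu_{a_z}(P_{zi})=\mu_{b_z}(P_{zi})=\mu_{c_z}(P_{zi})=\mu_{u_i}(T_i).$$
By (W2) for $a_z,b_z$ and (W1) for $c_z$, this is non-zero for exactly one $i\in z$. So the variables $i$ for which $u_i$ charges $T_i$ form a solution.

Conversely, suppose given a solution. Take $\Delta=\emptyset$, and let each vertex charge one piece, with weight $1$. For $a_z,b_z,c_z$ take $P_{zi}$, where $i$ is the chosen variable of $z$. For $u_i$ take $T_i$ if $i$ is chosen and $F_i$ if not. For any other vertex take its whole piece. The description above shows that this is a symmetric weighting. Theorem \ref{Main} completes the reduction.
\end{proof}

\appendix
\section{An example}\label{Example}

Let $\Gamma$ consist of a triangle $u,v,w$, a leaf $x$ attached to $w$ and a leaf $y$ attached to $v$. Let $\m$ be constant. Then $u\le v$ and $u\le w$. The components of $\Gamma\setminus S_u$ are $\{x\}$ and $\{y\}$, while $\Gamma\setminus S_v=\{x\}$ and $\Gamma\setminus S_w=\{y\}$. By (W3), the total weight which $u$ places over $x$ would have to be both $1$ and $0$. So $\Inn W$ has no complement in $\Aut W$ or in $\Aut^\ast W$.

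For the right-angled Artin group, the obstruction survives in every finite-index subgroup of $\Aut W$ which contains $\Inn W$. Suppose that $\Inn W$ had a complement in such a subgroup, with cocycle $c$. Let $\chi$ be the partial conjugation of $x$ by $u$, and choose $n>0$ such that $\chi^n$, $\tau_{uv}^n$ and $\tau_{uw}^n$ lie in the subgroup. We have
$$\tau_{uv}^n\chi^n\tau_{uv}^{-n}=\chi^n\iota_v^{n^2},\qquad\tau_{uw}^n\chi^n\tau_{uw}^{-n}=\chi^n.$$
Since $\chi$ acts trivially on $W_{\ab}$, applying $\exp_v\circ\, c$ to the first relation gives $n\exp_uc(\chi^n)=n^2$. Applying $\exp_w\circ\, c$ to the second gives $n\exp_uc(\chi^n)=0$. This is a contradiction.

\begin{thebibliography}{99}
\bibitem{AM} Y.~Antol\'{\i}n and A.~Minasyan. Tits alternatives for graph products. \emph{J. Reine Angew. Math.}, 704:55--83, 2015.
\bibitem{BV} M.~R. Bridson and K.~Vogtmann. Abelian covers of graphs and maps between outer automorphism groups of free groups. arXiv:1007.2598.
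\bibitem{Carette} M.~Carette. Virtually splitting the map from $\Aut(G)$ to $\Out(G)$. \emph{Proc. Amer. Math. Soc.}, 143:543--554, 2015.
\bibitem{CollinsGilbert} D.~J. Collins and N.~D. Gilbert. Structure and torsion in automorphism groups of free products. \emph{Quart. J. Math. Oxford}, 41:155--178, 1990.
\bibitem{CG} L.~J. Corredor and M.~A. Gutierrez. A generating set for the automorphism group of a graph product of abelian groups. \emph{Internat. J. Algebra Comput.}, 22, 2012. arXiv:0911.0576.
\bibitem{DJ} M.~W. Davis and T.~Januszkiewicz. Right-angled Artin groups are commensurable with right-angled Coxeter groups. \emph{J. Pure Appl. Algebra}, 153:229--235, 2000.
\bibitem{Day} M.~B. Day. Peak reduction and finite presentations for automorphism groups of right-angled Artin groups. \emph{Geom. Topol.}, 13:817--855, 2009.
\bibitem{GJ} M.~R. Garey and D.~S. Johnson. \emph{Computers and Intractability}. Freeman, 1979.
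\bibitem{GM} A.~Genevois and A.~Martin. Automorphism groups of cyclic products of groups. arXiv:1803.07536.
\bibitem{Green} E.~R. Green. \emph{Graph products of groups}. PhD thesis, University of Leeds, 1990.
\bibitem{GK} M.~Gutierrez and A.~Kaul. Automorphisms of right-angled Coxeter groups. \emph{Int. J. Math. Math. Sci.}, Article ID 976390, 2008.
\bibitem{GPR} M.~Gutierrez, A.~Piggott and K.~Ruane. On the automorphisms of a graph product of abelian groups. \emph{Groups Geom. Dyn.}, 6:125--153, 2012. arXiv:0710.2573.
\bibitem{Laurence} M.~R. Laurence. A generating set for the automorphism group of a graph group. \emph{J. London Math. Soc.}, 52:318--334, 1995.
\bibitem{Marchand} A.~Marchand. Free representations of outer automorphism groups of free products via characteristic abelian coverings. arXiv:2107.11230.
\bibitem{SS} A.~Sale and T.~Susse. Outer automorphism groups of graph products: subgroups and quotients. arXiv:1902.01438.
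\bibitem{Tits} J.~Tits. Sur le groupe des automorphismes de certains groupes de Coxeter. \emph{J. Algebra}, 113:346--357, 1988.
\bibitem{Zimmermann} B.~P. Zimmermann. Lifting finite groups of outer automorphisms of free groups, surface groups and their abelianizations. arXiv:math/0604464.
\end{thebibliography}

\end{document}
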